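\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Solitary waves for the Euler-Poisson system]{A short proof of the small amplitude limit of solitary waves for the Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bae and Kwon proved that the solitary waves of the pressureless and isothermal Euler-Poisson systems, with amplitude of order $\veps$, agree with the rescaled Korteweg-de Vries (KdV) soliton up to an error $O(\veps^2)$ in exponentially weighted norms of every order. We give a short, self-contained proof. The density of the wave is exactly $1+a\sech^2\theta$, where the phase $\theta$ solves a scalar first-order equation that stays regular at $\veps=0$. The error estimate then follows from the mean value theorem, and no equation for the remainder is needed. The same formula gives existence in the whole range of speeds and the optimal range of exponential weights.
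\end{abstract}

\maketitle

\section{Introduction}
This paper concerns traveling waves of the one-dimensional Euler-Poisson system
\begin{equation}\tag{EP}\label{EP}
\left\{
\begin{aligned}
&\partial_t n+\partial_x(nu)=0,\\
&\partial_t u+u\,\partial_x u+\sigma\frac{\partial_x n}{n}=-\partial_x\phi,\\
&\partial_x^2\phi=e^\phi-n,
\end{aligned}
\right.
\end{equation}
that approach the state $(n,u,\phi)=(1,0,0)$ at spatial infinity. The constant $\sigma$ is non-negative, so both the \emph{pressureless} ($\sigma=0$) and the \emph{isothermal} ($\sigma>0$) models are included. Given $V,\gamma,\veps>0$, the waves are sought as functions of
\begin{equation}\label{frame}
\xi:=\veps^{1/2}(x-Jt),\qquad J:=V+\gamma\veps .
\end{equation}

Bae and Kwon \cite{BK} showed that, when $V$ is the ion sound speed $\sqrt{1+\sigma}$ and $\veps$ is small, the solitary wave satisfies
\[
(n-1,u,\phi)=\veps\,(1,V,1)\,n_{\mathrm{KdV}}+O(\veps^2)
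\]
with an exponentially localized error. Here
\begin{equation}\label{soliton}
n_{\mathrm{KdV}}(\xi):=\frac{3\gamma}{V}\sech^2(\kappa\xi),\qquad \kappa:=\sqrt{\frac{V\gamma}{2}},
\end{equation}
is the profile of the soliton of speed $\gamma$ for the equation $\partial_{\bar t}v+Vv\,\partial_{\bar x}v+\frac1{2V}\partial_{\bar x}^3v=0$. Our purpose is to prove their result in a simpler way.

\subsection{Physical meaning of the model}
In \eqref{EP}, $n$ and $u$ are the density and velocity of the ions in an electrostatic plasma, and $\phi$ is the potential, all in dimensionless units. The electrons are taken to be in Boltzmann equilibrium with density $e^\phi$, and $\sigma$ is the ion temperature divided by the electron temperature. See \cite{Ch} for background.

\subsection{Main results}
Writing $'$ for $d/d\xi$, the profile of a wave must solve
\begin{equation}\label{TW}
\left\{
\begin{aligned}
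&-Jn'+(nu)'=0,\\
&-Ju'+uu'+\sigma\frac{n'}{n}=-\phi',\\
&\veps\phi''=e^\phi-n,
\end{aligned}
\right.
\end{equation}
together with
\begin{equation}\label{BC}
(n,u,\phi)\to(1,0,0)\quad\text{as }|\xi|\to\infty .
\end{equation}

The admissible speeds are described by two thresholds. For $\sigma>0$ there is a number $\zeta_\sigma>\sqrt{(1+\sigma)/\sigma}$ such that, for $z>1$,
\begin{equation}\label{zetahot}
z^\sigma\bigl[1+\sigma(z-1)^2\bigr]>e^{\sigma(z^2-1)/2}\quad\Longleftrightarrow\quad z<\zeta_\sigma .
\end{equation}
Likewise there is a number $\zeta_0>1$ such that, for $z>0$,
\begin{equation}\label{zetacold}
1+z^2>e^{z^2/2}\quad\Longleftrightarrow\quad z<\zeta_0 .
\end{equation}
Both facts are checked in the Appendix. The condition on the speed is
\begin{equation}\label{speed}
\sqrt{1+\sigma}<J<\sqrt\sigma\,\zeta_\sigma\quad\text{if }\sigma>0,\qquad\quad 1<J<\zeta_0\quad\text{if }\sigma=0 .
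\end{equation}

The first theorem is \cite[Theorem 1.1]{BK}.

\begin{theorem}\label{thm:exist}
Let $V,\gamma,\veps>0$ satisfy \eqref{speed}. Up to translation, \eqref{TW}--\eqref{BC} has exactly one non-trivial smooth solution. After a translation, the functions $n-1$, $u$ and $\phi$ are even and positive, and their derivatives are negative on $(0,\infty)$.
\end{theorem}

If $V=\sqrt{1+\sigma}$, then \eqref{speed} holds for all small $\veps>0$. We denote the even solution by $(n^\veps,u^\veps,\phi^\veps)$ and its remainder by
\[
(n_R^\veps,u_R^\veps,\phi_R^\veps):=(n^\veps-1,u^\veps,\phi^\veps)-\veps\,(1,V,1)\,n_{\mathrm{KdV}} .
\]
The main theorem is the following.

\begin{theorem}\label{thm:main}
Fix $\sigma\ge0$ and $\gamma>0$, and let $V=\sqrt{1+\sigma}$ and $0<\alpha<4\kappa$. There is $\veps_1=\veps_1(\sigma,\gamma,\alpha)>0$ with the following property. For every integer $k\geq0$ there is a constant $C_k$, independent of $\veps$, such that
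\begin{equation}\label{main}
\sup_{\xi\in\mathbb R}\,e^{\alpha|\xi|/2}\,\bigl|\partial_\xi^k(n_R^\veps,u_R^\veps,\phi_R^\veps)(\xi)\bigr|\le C_k\veps^2\qquad\text{for all }0<\veps<\veps_1 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{BK}, which asserts \eqref{main} for some $\alpha>0$. The range $\alpha<4\kappa$ cannot be enlarged (Remark \ref{rem:sharp}).

The first integral of \eqref{TW} expresses $(n')^2$ as a function of $n$ with a double zero at $n=1$ and a simple zero at the peak value $n_*$. The substitution $n=1+(n_*-1)\sech^2\theta$ cancels both zeros and leaves an equation for $\theta$ with a positive right-hand side. This constructs the wave. For small amplitudes the construction takes the following form.

\begin{proposition}\label{prop:form}
Fix $\sigma\ge0$ and $\gamma>0$, and let $V=\sqrt{1+\sigma}$. There are $\veps_0>0$ and smooth positive functions $A$ on $[0,\veps_0]$ and $\omega$ on $[-1,1]\times[0,\veps_0]$ such that
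\begin{equation}\label{limits}
A(0)=\frac{3\gamma}{V},\qquad \omega(y,0)=\kappa\quad\text{for all }y\in[-1,1],
\end{equation}
and, for $0<\veps\le\veps_0$,
\begin{equation}\label{form}
n^\veps=1+\veps A(\veps)\sech^2\theta_\veps,\qquad\text{where}\quad \theta_\veps'=\omega(\tanh\theta_\veps,\veps),\quad\theta_\veps(0)=0 .
\end{equation}
\end{proposition}

Thus the wave is a $\sech^2$ profile whose phase is $\kappa\xi+O(\veps|\xi|)$ on the whole line. Theorem \ref{thm:main} follows by comparing the two phases.

\subsection{Motivation and related results}
The link between \eqref{EP} and the KdV equation was found formally by Sagdeev \cite{Sag} and by Washimi and Taniuti \cite{WT}. For the Cauchy problem it was justified by Guo and Pu \cite{GP} and by Lannes, Linares and Saut \cite{LLS}. Existence of solitary waves was studied in \cite{Sag,LS} for $\sigma=0$ and in \cite{CDMS} for $\sigma>0$. The estimate \eqref{main} is an input to the stability results of \cite{BK2,RS,BCM}, all of which quote it from \cite{BK}. We know of no other proof of it.

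The argument of \cite{BK} has several stages. It first estimates the peak value, and then obtains decay uniformly in $\veps$ from lower bounds on the speed along the homoclinic orbit. It next derives a second-order equation for $\phi_R^\veps$ whose potential changes sign. That equation is treated by Gronwall's inequality near the peak and by weighted energy estimates in the tail, followed by an induction on $k$. For other long wave models, a common route goes back to Friedrichs and Hyers \cite{FH} (see also \cite{PS}): one inverts the linearized KdV operator on a space of even functions. Here the peak is located by the scalar implicit function theorem, and \eqref{form} replaces all the remaining stages.

Two ingredients are borrowed. The reduction to a first integral is Sagdeev's pseudopotential method. In presenting it, and in the sign analysis of Lemma \ref{lem:G} and the Appendix, we follow \cite{BK}, with all details included. The idea of keeping an explicit profile and moving the nonlinearity into a new independent variable is known in the theory of oscillations as a nonlinear time transformation. See \cite{XCC} for trigonometric profiles and \cite{CCS} for hyperbolic ones, where it serves to compute approximate homoclinic orbits. What we add is the observation that for \eqref{TW} the transformation is smooth up to $\veps=0$, uniformly along the orbit, and so yields \eqref{main} directly.

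Theorem \ref{thm:exist}, Proposition \ref{prop:form} and Theorem \ref{thm:main} are proved in Sections \ref{sec:exist}, \ref{sec:peak} and \ref{sec:asym}, in that order. Beyond calculus, we use only the implicit function theorem and the existence and uniqueness theorem for ordinary differential equations. Subscripts $n$ denote derivatives in $n$.

\section{Existence of the solitary wave}\label{sec:exist}
Throughout this section $J$ and $\veps$ are fixed and \eqref{speed} holds.

\subsection{Reduction to a first integral}
Under \eqref{BC}, the first equation of \eqref{TW} integrates to $n(J-u)=J$. Hence $n$ never vanishes, and so $n>0$. Integrating the second equation as well, we find
\begin{equation}\label{uphi}
u=J\Bigl(1-\frac1n\Bigr),\qquad \phi=H(n):=\frac{J^2}{2}\Bigl(1-\frac1{n^2}\Bigr)-\sigma\ln n .
\end{equation}
Conversely, if $n>0$ is smooth and tends to $1$ at $\pm\infty$, then \eqref{uphi} gives \eqref{BC} and the first two equations of \eqref{TW}. Only the Poisson equation is left. Put
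\[
h(n):=H_n(n)=\frac{J^2}{n^3}-\frac{\sigma}{n}
\]
and
\begin{equation}\label{G}
G(n):=\int_1^n\bigl(e^{H(s)}-s\bigr)h(s)\,ds=e^{H(n)}-1+J^2\Bigl(\frac1n-1\Bigr)+\sigma(n-1).
\end{equation}
Whenever $\phi=H(n)$, we have $\phi'=h(n)n'$ and therefore
\begin{equation}\label{energy}
\Bigl(\frac\veps2(\phi')^2-G(n)\Bigr)'=\phi'\,\bigl(\veps\phi''-e^\phi+n\bigr).
\end{equation}
Since $H(1)=0$, we also have
\begin{equation}\label{Gat1}
G(1)=G_n(1)=0,\qquad G_{nn}(1)=h(1)\bigl(h(1)-1\bigr),\qquad h(1)=J^2-\sigma .
\end{equation}

\subsection{Factorization of the first integral}
Let $n_s:=J/\sqrt\sigma$ if $\sigma>0$, and $n_s:=\infty$ if $\sigma=0$. Then $n_s>1$, and $h>0$ on $(0,n_s)$.

\begin{lemma}\label{lem:G}
There are $n_*\in(1,n_s)$ and a smooth positive function $Q$ on $(0,n_s)$ such that
\begin{equation}\label{factor}
\frac{2G(n)}{h(n)^2}=(n-1)^2(n_*-n)\,Q(n)\qquad\text{for }0<n<n_s .
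\end{equation}
\end{lemma}

\begin{proof}
On $(0,n_s)$, the derivative $G_n$ has the sign of $\ell(n):=H(n)-\ln n$. We have $\ell(1)=0$ and $\ell_n=(J^2-(1+\sigma)n^2)/n^3$. So $\ell$ increases up to the point $J/\sqrt{1+\sigma}>1$, and then decreases to $-\infty$. Consequently there is $m>J/\sqrt{1+\sigma}$ such that $\ell>0$ on $(1,m)$ and $\ell<0$ on $(0,1)\cup(m,\infty)$.

By \eqref{G},
\[
\lim_{n\uparrow n_s}G(n)=
\begin{cases}
n_s^{-\sigma}e^{\sigma(n_s^2-1)/2}-1-\sigma(n_s-1)^2&\text{if }\sigma>0,\\[2pt]
e^{J^2/2}-1-J^2&\text{if }\sigma=0 .
\end{cases}
\]
This limit is negative by \eqref{zetahot}--\eqref{speed}. As $G(1)=0$, the function $G$ cannot increase on all of $(1,n_s)$, so $m<n_s$. Thus $G_n$ is negative on $(0,1)$, positive on $(1,m)$, and negative on $(m,n_s)$.

It follows that $G$ has exactly one zero $n_*\neq1$ in $(0,n_s)$. This zero lies in $(m,n_s)$ and is simple, and $G$ has the sign of $n_*-n$ for $n\ne1$. The zero at $n=1$ has order exactly two, by \eqref{Gat1} and $h(1)>1$. Dividing the real analytic function $2G/h^2$ by $(n-1)^2(n_*-n)$ therefore leaves a smooth positive function.
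\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textit{Existence.} Set $a:=n_*-1$ and
\begin{equation}\label{omega}
\omega(y):=\frac12\sqrt{\frac a\veps\,Q\bigl(1+a(1-y^2)\bigr)}\qquad(-1\le y\le1).
\end{equation}
This function is smooth, even, and bounded between two positive constants. So the solution of
\[
\theta'=\omega(\tanh\theta),\qquad\theta(0)=0,
\]
exists on $\mathbb R$, is odd, and increases from $-\infty$ to $\infty$. Define
\begin{equation}\label{ansatz}
n:=1+a\sech^2\theta ,
\end{equation}
and define $u$ and $\phi$ by \eqref{uphi}. Then $n$ is even, takes values in $(1,n_*]$, and tends to $1$ at $\pm\infty$. Moreover,
\[
n'=-2(n-1)\,\theta'\tanh\theta,\qquad 4\veps(\theta')^2=aQ(n),\qquad a\tanh^2\theta=n_*-n .
\]
These identities give $\veps(n')^2=(n-1)^2(n_*-n)Q(n)$, which by \eqref{factor} says that $\frac\veps2(\phi')^2=G(n)$. Since $\phi'=h(n)n'\ne0$ for $\xi\neq0$, identity \eqref{energy} yields the Poisson equation for $\xi\ne0$, and by continuity at $\xi=0$. Hence $(n,u,\phi)$ solves \eqref{TW}--\eqref{BC}.

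Finally, $n'<0$ on $(0,\infty)$. As functions of $n\in[1,n_*]$, both $u$ and $\phi$ vanish at $n=1$ and have positive derivative. So they are also even and positive, with negative derivative on $(0,\infty)$.

\textit{Uniqueness.} Let $(n,u,\phi)$ be any non-trivial smooth solution. By \eqref{energy}, the quantity $\frac\veps2(\phi')^2-G(n)$ is a constant $c$. Then $(\phi')^2\to2c/\veps$ at infinity, and $c=0$ because $\phi$ is bounded. In particular $G(n(\xi))\ge0$ for all $\xi$. Since $G<0$ on $(n_*,n_s)$, continuity and \eqref{BC} force $0<n\le n_*$.

By \eqref{uphi}, $n\not\equiv1$, so $|n-1|$ attains a positive maximum at some $\xi_0$. At that point $n'=0$, hence $\phi'=0$ and $G(n)=0$. By \eqref{factor}, $n(\xi_0)=n_*$. Now $H$ is a diffeomorphism from $(0,n_s)$ onto an open interval, and $\phi$ solves the initial value problem
\[
\veps\phi''=e^\phi-H^{-1}(\phi),\qquad\phi(\xi_0)=H(n_*),\quad\phi'(\xi_0)=0 .
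\]
This determines $\phi(\,\cdot+\xi_0)$, and with it the corresponding translates of $n$ and $u$.
\end{proof}

\section{Peak and phase of the solitary wave}\label{sec:peak}
From now on $V=\sqrt{1+\sigma}$. The functions $H$, $h$ and $G$ depend smoothly on $\veps\in\mathbb R$ through $J=V+\gamma\veps$, and we display this dependence.

\begin{proof}[Proof of Proposition \ref{prop:form}]
By \eqref{Gat1}, Taylor's formula and $h(1,0)=1$, the function
\[
F(n,\veps):=\frac{2G(n,\veps)}{(n-1)^2h(n,\veps)^2}=\frac{2}{h(n,\veps)^2}\int_0^1(1-t)\,G_{nn}\bigl(1+t(n-1),\veps\bigr)\,dt
\]
is smooth in a neighborhood of $(1,0)$, and
\begin{equation}\label{Feps}
F(1,\veps)=1-\frac{1}{J^2-\sigma}=2V\gamma\veps+O(\veps^2).
\end{equation}
At $\veps=0$ we have $h(1,0)=1$ and $h_n(1,0)=-2V^2-1$, so
\[
e^{H(n,0)}-n=-V^2(n-1)^2+O(|n-1|^3).
\]
Inserting this in the integral \eqref{G} gives $G(n,0)=-\frac13V^2(n-1)^3+O(|n-1|^4)$. Therefore
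\begin{equation}\label{Fn}
F_n(1,0)=-\tfrac23V^2 .
\end{equation}

By \eqref{Feps}, \eqref{Fn} and the implicit function theorem, there is a smooth function $a(\veps)$, defined near $0$, with
\[
F(1+a(\veps),\veps)=0,\qquad a(0)=0,\qquad \frac{da}{d\veps}(0)=\frac{3\gamma}{V}.
\]
Write $a(\veps)=\veps A(\veps)$, so that $A$ is smooth and $A(0)=3\gamma/V$. For small $\veps>0$, condition \eqref{speed} holds and $1+\veps A(\veps)$ is a zero of $G$ in $(1,n_s)$. By Lemma \ref{lem:G} it equals $n_*$.

Since $F(n_*,\veps)=0$, formula \eqref{factor} shows that, for $1\le n\le n_*$,
\[
Q(n)=-\int_0^1F_n\bigl(n_*+t(n-n_*),\veps\bigr)\,dt .
\]
The function \eqref{omega} is therefore given by
\[
\omega(y,\veps)^2=-\frac{A(\veps)}{4}\int_0^1F_n\bigl(1+\veps A(\veps)(1-ty^2),\veps\bigr)\,dt .
\]
For small $\veps_0$, the right-hand side is smooth on $[-1,1]\times[0,\veps_0]$. At $\veps=0$ it equals $\frac{3\gamma}{4V}\cdot\frac{2V^2}{3}=\kappa^2$ for every $y$. After decreasing $\veps_0$, both it and $A$ are positive, so $\omega$ is smooth up to $\veps=0$ and \eqref{limits} holds. Finally, \eqref{form} is \eqref{ansatz}.
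\end{proof}

\section{Asymptotic behavior of the solitary wave}\label{sec:asym}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K:=[-1,1]\times[0,\veps_0]$. The equation for $\theta_\veps$ in \eqref{form} also makes sense at $\veps=0$, where its solution is $\theta_0(\xi)=\kappa\xi$. With $M:=\max_K|\partial_\veps\omega|$, we have $|\omega(y,\veps)-\kappa|\le M\veps$ on $K$, and hence
\begin{equation}\label{phase}
|\theta_\veps(\xi)-\kappa\xi|\le M\veps|\xi|\qquad\text{for all }\xi\in\mathbb R .
\end{equation}

\textit{Step 1: A formula for all derivatives.} By \eqref{uphi}, $(n-1,u,\phi)=(n-1)W(n,\veps)$, where
\[
W(n,\veps):=\Bigl(1,\ \frac Jn,\ \int_0^1h\bigl(1+t(n-1),\veps\bigr)\,dt\Bigr)
\]
is smooth for $n>0$ and $W(1,0)=(1,V,1)$. Define smooth maps $P_k:K\to\mathbb R^3$ by
\[
P_0(y,\veps):=A(\veps)\,W\bigl(1+\veps A(\veps)(1-y^2),\veps\bigr),\qquad
P_{k+1}:=\omega\,\partial_y\bigl[(1-y^2)P_k\bigr],
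\]
and put
\[
\Psi_k(\theta,\veps):=\sech^2\theta\;P_k(\tanh\theta,\veps).
\]
By \eqref{form} and \eqref{limits},
\[
(n^\veps-1,u^\veps,\phi^\veps)=\veps\,\Psi_0(\theta_\veps,\veps),\qquad (1,V,1)\,n_{\mathrm{KdV}}=\Psi_0(\theta_0,0).
\]
For $0\le\veps\le\veps_0$, the function $y=\tanh\theta_\veps$ satisfies $\sech^2\theta_\veps=1-y^2$ and $y'=(1-y^2)\,\omega(y,\veps)$. The chain rule gives $\frac{d}{d\xi}\Psi_k(\theta_\veps,\veps)=\Psi_{k+1}(\theta_\veps,\veps)$. Thus, for every $k\ge0$,
\begin{equation}\label{difference}
\partial_\xi^k(n_R^\veps,u_R^\veps,\phi_R^\veps)(\xi)=\veps\,\bigl[\Psi_k(\theta_\veps(\xi),\veps)-\Psi_k(\kappa\xi,0)\bigr].
\end{equation}

\textit{Step 2: The mean value theorem.} The map $P_k$ and its first derivatives are bounded on the compact set $K$. Both $\partial_\theta\Psi_k$ and $\partial_\veps\Psi_k$ are therefore bounded multiples of $\sech^2\theta$, and there is a constant $B_k$ with
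\[
|\partial_\theta\Psi_k|+|\partial_\veps\Psi_k|\le B_k\,e^{-2|\theta|}\qquad\text{on }\mathbb R\times[0,\veps_0].
\]
On the segment joining $(\kappa\xi,0)$ to $(\theta_\veps(\xi),\veps)$, we have $|\theta|\ge(\kappa-M\veps)|\xi|$ by \eqref{phase}. The mean value inequality, applied to \eqref{difference}, yields
\begin{equation}\label{pointwise}
\bigl|\partial_\xi^k(n_R^\veps,u_R^\veps,\phi_R^\veps)(\xi)\bigr|\le B_k\,\veps^2\,(1+M|\xi|)\,e^{-2(\kappa-M\veps)|\xi|}.
\end{equation}
Since $\alpha<4\kappa$, we may choose $\veps_1\in(0,\veps_0]$, independently of $k$, so that
\[
\delta:=2(\kappa-M\veps_1)-\alpha/2>0 .
\]
Then \eqref{pointwise} gives \eqref{main} with $C_k=B_k\sup_{r\ge0}(1+Mr)e^{-\delta r}$.
\end{proof}

\begin{remark}\label{rem:sharp}
The estimate \eqref{main} fails for $\alpha=4\kappa$. Indeed, by \eqref{omega}, \eqref{factor} and \eqref{Feps},
\[
4\,\omega(1,\veps)^2=\frac{F(1,\veps)}{\veps}=\frac{\gamma(2V+\gamma\veps)}{1+\gamma\veps(2V+\gamma\veps)}<2V\gamma=4\kappa^2\qquad(0<\veps\le\veps_0),
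\]
where the inequality uses $V\ge1$. As $\xi\to\infty$, we have $\theta_\veps(\xi)/\xi\to\omega(1,\veps)<\kappa$. Hence $e^{2\kappa\xi}(n^\veps-1)\to\infty$, whereas $e^{2\kappa\xi}n_{\mathrm{KdV}}$ stays bounded.
\end{remark}

\begin{remark}
The peak estimate \cite[Proposition 1.3]{BK} is the case $k=0$, $\xi=0$ of \eqref{main}. That proposition also states that, among the values of $V$ compatible with \eqref{speed}, only $V=\sqrt{1+\sigma}$ allows $n_*\to1$ as $\veps\to0$. This follows from the inequalities $n_*>J/\sqrt{1+\sigma}>1$ in the proof of Lemma \ref{lem:G}.
\end{remark}

\section{Appendix}
We verify \eqref{zetahot} and \eqref{zetacold}. The logarithms of the ratios of the two sides of those inequalities are
\[
f_\sigma(z)=\sigma\ln z+\ln\bigl(1+\sigma(z-1)^2\bigr)-\frac\sigma2(z^2-1),\qquad f_0(z)=\ln(1+z^2)-\frac{z^2}{2}.
\]
They satisfy $f_\sigma(1)=f_0(0)=0$, both tend to $-\infty$ as $z\to\infty$, and
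\[
\frac{df_\sigma}{dz}=\frac{\sigma(z-1)^2(1+\sigma-\sigma z^2)}{z\bigl(1+\sigma(z-1)^2\bigr)},\qquad \frac{df_0}{dz}=\frac{z(1-z^2)}{1+z^2}.
\]
So $f_\sigma$ increases on $(1,\sqrt{(1+\sigma)/\sigma})$ and decreases afterwards, while $f_0$ increases on $(0,1)$ and decreases afterwards. Each has exactly one zero beyond its maximum. These zeros are $\zeta_\sigma$ and $\zeta_0$.

\end{document}
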